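\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\VR}{\mathcal{O}}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\sw}{\mathsf{sw}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{defis}[lemma]{Definitions}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Excellence of function fields of conics by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When a quadratic form over a field $F$ is extended to a larger field
$L$, its anisotropic kernel over $L$ need not come from a form over
$F$. The extensions for which it always does are called excellent.
Arason~\cite{Ara} showed, for $\charac F\neq2$, that the function field
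of a smooth projective conic is such an extension.

Under the same hypothesis, the theorem was proved again by
Rost~\cite{Rost}, who lowers the degree of an isotropic vector by
successive modifications of the form (see \cite[\S29]{EKM} for all
characteristics); by Pfister~\cite{P}, with lattices over an affine
ring of the conic; and by Parimala~\cite[Lemma~3.1]{CTS}, with the
Riemann--Roch theorem for vector bundles. The last method also covers
hermitian forms \cite[Prop.~2.1]{PSS}, and an unpublished
Riemann--Roch proof by Van Geel is mentioned in~\cite{MT}. The general
result is due to Merkurjev and Tignol~\cite{MT}: excellence holds in
every characteristic, for hermitian and for generalized quadratic forms
over central simple algebras. They spread the anisotropic kernel out to
a nonsingular form on a bundle of modules over the conic, and then
classify these bundles. We know of no other proof in this generality.
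The recent papers \cite{QT} and \cite{N1} prove one of its
consequences, the Artin--Springer theorem over quaternion algebras, by
going around excellence.

This note proves the Merkurjev--Tignol theorem by linear algebra. Write
the anisotropic kernel as $N^\perp/N$, with $N$ totally isotropic, and
let $W$ be the set of classes that have both a polynomial
representative and a representative that is regular at infinity. The
form is constant on $W$, so the problem is to show that $W$ is large
enough. We do this by comparing a number of unknowns with a number of
linear conditions. Both numbers depend on $N$ through the same term,
which cancels and never has to be computed. There are no vector
bundles, no Riemann--Roch theorem and no nonsingular lattices to
construct, and one argument serves for hermitian and quadratic forms.

The plan of descending a form to its global sections is that of the
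Riemann--Roch proofs. Our $W$ is the space of global sections of the
bundle $\mathcal{N}^\perp/\mathcal{N}$ of~\cite{MT}, where bundles are
also described by a pair of lattices, and the pairing in our count is
the residue pairing of Serre duality, although we use no duality
theorem. The contribution of this note is the count itself
(Proposition~\ref{prop:count}), together with the observation that the
separability of $L/F$ takes care of characteristic~$2$.

In \S\ref{sec:forms} we set up the definitions, following Tits
\cite{Tits} and \cite{MT}, and prove the two facts on forms that we
need. The count is made in \S\ref{sec:conic}, and the theorem is
deduced in \S\ref{sec:excel}. None of the works cited above is used in
the proofs.

The field $F$ is arbitrary. If $V$ is an $F$-vector space and $R$ is a
commutative $F$-algebra, $V_R$ stands for $V\otimes_FR$.

\section{Hermitian and quadratic forms}
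\label{sec:forms}

\subsection{The definitions}

Fix a central simple $F$-algebra $A$ with an $F$-linear involution
$\sigma$. All $A$-modules are right modules; they are projective
because $A$ is semisimple. If $M$ is finitely generated, a direct sum
of copies of $M$ is free of finite rank, so $M^*=\Hom_A(M,A)$ satisfies
\begin{equation}
  \label{eq:dual}
  \dim_FM^*=\dim_FM.
\end{equation}
For such a module, let $B(M)$ be the space of $\sigma$-sesquilinear
maps $M\times M\to A$, and put $\sw(b)(x,y)=\sigma\bigl(b(y,x)\bigr)$
for $b\in B(M)$. Let $\delta=\pm1$, and let $\varepsilon$ be $1$ or
$-1$ according as $\sigma$ is orthogonal or symplectic.

\begin{defis}
  The spaces of \emph{$\delta$-hermitian forms} and of (generalized)
  \emph{quadratic forms} on $M$ are
  \[
  H_\delta(M)=\ker(\Id-\delta\sw)\quad\text{and}\quad
  Q(M)=B(M)/\image(\Id-\varepsilon\sw).
  \]
  We let $\Phi$ denote either $H_\delta$ or $Q$, and call the elements
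  $q\in\Phi(M)$ simply \emph{forms}. The \emph{polar form} $h$ of $q$
  is $q$ itself in the hermitian case, and $b+\varepsilon\sw(b)$ if $q$
  is the quadratic form represented by $b$.
\end{defis}

Orthogonality always refers to $h$, and is a symmetric relation. The
\emph{radical} of $q$ is $M^\perp$. The form is \emph{nonsingular} if
$M^\perp=0$; by~\eqref{eq:dual}, this means that $x\mapsto
h(x,\bullet)$ is a bijection $M\to M^*$. A submodule $N$ is
\emph{totally isotropic} if $q$ restricts to $0$ in $\Phi(N)$, and $q$
is \emph{anisotropic} if no nonzero submodule is totally isotropic.

A homomorphism $f\colon P\to M$ gives a form $f^*q\in\Phi(P)$, with
polar form $f^*h$. Since $P\to f(P)$ splits, we have
\begin{equation}
  \label{eq:image}
  f^*q=0\quad\text{if and only if}\quad
  \text{$f(P)$ is totally isotropic.}
\end{equation}
For a field extension $L/F$ we have $B(M_L)=B(M)_L$, hence
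$\Phi(M_L)=\Phi(M)_L$. A form over $A_L$ is \emph{extended from $A$} if
it is isometric to $q_L=q\otimes1$ for some form $q$ over $A$.

\subsection{The anisotropic kernel}

\begin{lemma}
  \label{lem:add}
  If $f$, $g\colon P\to M$ have orthogonal images, then
  $(f+g)^*q=f^*q+g^*q$.
\end{lemma}

\begin{proof}
  This is clear for hermitian forms. Let $q$ be the quadratic form
  represented by $b$. Then $(f+g)^*b-f^*b-g^*b=c+c'$, where
  $c(x,y)=b(fx,gy)$ and $c'(x,y)=b(gx,fy)$. The relation $h(gx,fy)=0$
  says that $c'=-\varepsilon\sw(c)$, so $c+c'$ is zero in $Q(P)$.
\end{proof}

Let $N\subset M$ be totally isotropic. Then $N\subset N^\perp$; let
$\pi\colon N^\perp\to N^\perp/N$ be the projection. For $f\colon P\to
N^\perp$, the lemma shows that $f^*q$ does not change when a map $P\to
N$ is added to $f$. Therefore, the pull-back $q_0\in\Phi(N^\perp/N)$ of
$q$ along a section of $\pi$ does not depend on the section, and
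\begin{equation}
  \label{eq:lift}
  f^*q=(\pi f)^*q_0\qquad\text{for every $f\colon P\to N^\perp$.}
\end{equation}
In particular $q\rvert_{N^\perp}=\pi^*q_0$, so $\pi^{-1}$ takes totally
isotropic submodules to totally isotropic submodules. If $N$ is a
maximal totally isotropic submodule, $q_0$ is thus anisotropic; it is
called the \emph{anisotropic kernel} of $q$. (Our proof applies to
every such $N$, so we need not know that the choice is immaterial.)

If $N\cap M^\perp=0$, for instance if $q$ is nonsingular, then
$n\mapsto h(n,\bullet)$ embeds $N$ in $(M/N^\perp)^*$, and
\eqref{eq:dual} gives
\begin{equation}
  \label{eq:dimker}
  \dim_F(N^\perp/N)\leq\dim_FM-2\dim_FN.
\end{equation}

\subsection{Separable extensions}

Let $\overline F$ be an algebraic closure of $F$. The next lemma is a
version of the familiar fact that anisotropic totally singular forms
stay anisotropic over separable extensions; compare \cite[\S3]{N2}.

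\begin{lemma}
  \label{lem:rad}
  Let $L/F$ be a field extension such that $L\otimes_F\overline F$ is
  reduced, and let $q\in\Phi(M)$. If the radical of $q_L$ contains a
  nonzero totally isotropic submodule, then so does the radical of $q$.
\end{lemma}

\begin{proof}
  For $m\in M$, let $q(m)\in\Phi(A)$ be the pull-back of $q$ along
  $a\mapsto ma$. Take $x\neq0$ in the radical of $q_L$ with $q_L(x)=0$,
  and write $x=\sum m_i\otimes\lambda_i$ with $m_i\neq0$ and with the
  $\lambda_i$ linearly independent over $F$. For all $m\in M$ we have
  $0=h_L(m,x)=\sum h(m,m_i)\otimes\lambda_i$, so each $m_i$ lies in
  $M^\perp$. By~\eqref{eq:image}, it suffices to show $q(m_i)=0$.

  Lemma~\ref{lem:add} yields
  \[
  4q(m_i)=q(m_i+m_i)=2q(m_i)\quad\text{and}\quad
  0=q_L(x)=\sum q(m_i)\otimes\lambda_i^2.
  \]
  If $\charac F\neq2$, the first equation gives the result. If $\charac
  F=2$, the second one does, because the $\lambda_i^2$ are linearly
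  independent. Indeed, if $\sum c_i\lambda_i^2=0$ with $c_i\in F$, then
  $\sum\lambda_i\otimes\sqrt{c_i}\in L\otimes_F\overline F$ has square
  zero, hence is zero, and all the $c_i$ vanish.
\end{proof}

\section{Totally isotropic submodules over a conic}
\label{sec:conic}

From now on, $L$ is the function field of a smooth projective conic
over $F$, with or without a rational point.

\subsection{Two subrings of $L$}

Choose coordinates so that $(0:1:0)$ is not on the conic. Then
\[
L=F(t)\oplus F(t)u,\qquad u^2=\alpha u+\beta,
\]
where $\alpha$, $\beta\in F[t]$ have degree at most $1$ and $2$
respectively. A smooth conic stays irreducible over $\overline F$, so
$L\otimes_F\overline F$ is a field and Lemma~\ref{lem:rad} applies to
$L$.

Let $\VR_0\subset F(t)$ be the ring of rational functions of degree at
most $0$, and put
\[
R=F[t]\oplus F[t]\,u,\qquad \VR=\VR_0\oplus\VR_0\,t^{-1}u.
\]
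Both are subrings of $L$, by the equation for $u^2$. Division with
remainder gives $F(t)=F[t]\oplus t^{-1}\VR_0$, whence
\begin{equation}
  \label{eq:rings}
  R+\VR=L,\qquad R\cap\VR=F,\qquad R\cap t^{-1}\VR=0.
\end{equation}
These relations persist after tensoring with any $F$-vector space. For
$r_0$, $r_1\in F(t)$, let $s(r_0+r_1u)$ be the coefficient of $t^{-1}$
in the expansion of $r_1$ in $F((t^{-1}))$. Then $s\colon L\to F$ is a
nonzero $F$-linear map, and
\begin{equation}
  \label{eq:s}
  s(R)=s(t^{-1}\VR)=0.
\end{equation}
We also write $s$ for the $A$-linear map $\Id\otimes s\colon A_L\to A$.

\subsection{The count}

Let $q\in\Phi(M)$, with polar form $h$, and let $N\subset M_L$ be a
totally isotropic $A_L$-submodule for $q_L$. Consider the $A$-modules
\[
Z=\{(x,y)\in M_R\times M_\VR\mid x-y\in N\},\qquad
Z_0=\{(x,y)\in Z\mid x\in N^\perp\},
\]
and let $W\subset N^\perp/N$ be the image of $Z_0$ under $(x,y)\mapsto
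x+N$.

\begin{prop}
  \label{prop:count}
  The $A$-module $W$ is finite-dimensional over $F$, and
  \[
  \dim_FW\geq\dim_FM-2\dim_LN.
  \]
\end{prop}

We first bound two quotients built from the $A$-modules $N^+=N\cap M_R$
and $N^-=N\cap M_\VR$.

\begin{lemma}
  \label{lem:finite}
  The $A$-module $T=N/(N^++t^{-1}N^-)$ is finite-dimensional over $F$,
  and $\dim_F(N^-/t^{-1}N^-)\leq2\dim_LN$.
\end{lemma}

\begin{proof}
  Let $k=\dim_{F(t)}N=2\dim_LN$. Clearing denominators, choose an
  $F(t)$-base $e_1$, \ldots, $e_k$ of $N$ inside $N^+$. Take $d\geq1$
  such that $t^{-d}e_i\in N^-$ for all $i$. Since
  \[
  F(t)=F[t]+Ft^{-1}+\cdots+Ft^{-d}+t^{-d-1}\VR_0,
  \]
  the vectors $t^{-j}e_i$ with $1\leq j\leq d$ span $T$.

  Any $k+1$ vectors of $N^-$ satisfy a nontrivial $F(t)$-linear
  relation. After division by a coefficient of largest degree, the
  coefficients lie in $\VR_0=F\oplus t^{-1}\VR_0$ and one of them is
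  $1$. This gives a nontrivial $F$-linear relation modulo $t^{-1}N^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
  Put $Z_1=N^+\times N^-$ and $Z_2=N^+\times t^{-1}N^-$. Then
  \[
  Z\supset Z_0\supset Z_1\supset Z_2,\qquad Z_0/Z_1\simeq W,
  \]
  and Lemma~\ref{lem:finite} gives
  \begin{equation}
    \label{eq:c1}
    \dim_F(Z_1/Z_2)\leq2\dim_LN.
  \end{equation}

  By the three relations~\eqref{eq:rings}, the map $Z\to N$,
  $(x,y)\mapsto x-y$, is onto, its kernel is the diagonal copy of $M$,
  and this kernel meets $Z_2$ trivially. The image of $Z_2$ is
  $N^++t^{-1}N^-$. We thus have an exact sequence $0\to M\to Z/Z_2\to
  T\to0$, and
  \begin{equation}
    \label{eq:c2}
    \dim_F(Z/Z_2)=\dim_FM+\dim_FT.
  \end{equation}

  For $(x,y)\in Z$ and $n\in N$ we have $h_L(x,n)=h_L(y,n)$, because
  $N\subset N^\perp$. The left side lies in $A_R$ if $n\in N^+$, and
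  the right side lies in $t^{-1}A_\VR$ if $n\in t^{-1}N^-$.
  By~\eqref{eq:s}, the $A$-linear map $n\mapsto s\bigl(h_L(x,n)\bigr)$
  therefore factors through $T$. This defines an $F$-linear map $Z\to
  T^*$. If $(x,y)$ is in its kernel, then
  $s\bigl(h_L(x,n)\lambda\bigr)=s\bigl(h_L(x,n\lambda)\bigr)=0$ for all
  $n\in N$ and $\lambda\in L$. Since $s\neq0$ and $L$ is a field, this
  forces $h_L(x,n)=0$. So the kernel is $Z_0$, and by~\eqref{eq:dual}
  \begin{equation}
    \label{eq:c3}
    \dim_F(Z/Z_0)\leq\dim_FT.
  \end{equation}
  Now subtract \eqref{eq:c1} and \eqref{eq:c3} from \eqref{eq:c2}.
\end{proof}

\section{Excellence}
\label{sec:excel}

The following statement combines Theorems~3.3 and~3.4 of the arXiv
version of~\cite{MT}.

\begin{thm}
  \label{thm:excel}
  Let $L$ be the function field of a smooth projective conic over an
  arbitrary field $F$, and let $A$ be a central simple $F$-algebra with
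  an $F$-linear involution. If $q$ is a nonsingular $\delta$-hermitian
  or quadratic form on a finitely generated right $A$-module $M$, then
  the anisotropic kernel of $q_L$ is extended from~$A$.
\end{thm}

\begin{proof}
  Let $N\subset M_L$ be a maximal totally isotropic submodule, let
  $q_0$ be the anisotropic kernel on $N^\perp/N$, and let $W$ be as in
  Proposition~\ref{prop:count}. The inclusion of $W$ in $N^\perp/N$
  extends to an $A_L$-linear map
  \[
  \varphi\colon W_L\to N^\perp/N.
  \]
  We show that $\varphi^*q_0$ is defined over $F$ and that $\varphi$ is
  bijective.

  Choose an $A$-linear section $w\mapsto\bigl(f(w),g(w)\bigr)$ of
  $Z_0\to W$, and extend $f$ and $g$ to $A_L$-linear maps $W_L\to
  N^\perp$. Both are lifts of $\varphi$, so \eqref{eq:lift} gives
  \[
  \varphi^*q_0=f^*q_L=g^*q_L\qquad\text{in $\Phi(W)_L$.}
  \]
  Let $b\in B(M)$ represent $q$ (with $b=q$ in the hermitian case).
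  Since $f(W)\subset M_R$, the form $f^*b_L$ maps $W\times W$ to $A_R$;
  that is, it lies in $B(W)_R$. Hence $f^*q_L\in\Phi(W)_R$. In the same
  way, $g^*q_L\in\Phi(W)_\VR$. As $R\cap\VR=F$, it follows that
  \[
  \varphi^*q_0=q'_L\qquad\text{for some $q'\in\Phi(W)$.}
  \]

  The form $q'$ is anisotropic. For if $U\subset W$ is totally
  isotropic for $q'$, then $\varphi(U_L)$ is totally isotropic for
  $q_0$ by~\eqref{eq:image}; so it is zero, and it contains $U$. On the
  other hand, $\ker\varphi$ is a totally isotropic submodule of the
  radical of $\varphi^*q_0=q'_L$. Lemma~\ref{lem:rad} now shows that
  $\varphi$ is injective.

  Finally, Proposition~\ref{prop:count} and \eqref{eq:dimker}, applied
  over $L$, give
  \[
  \dim_LW_L\geq\dim_FM-2\dim_LN\geq\dim_L(N^\perp/N).
  \]
  So $\varphi$ is bijective, and it is an isometry from $q'_L$ to
  $q_0$.
\end{proof}

\begin{remark}
  The theorem holds for singular forms too. Nonsingularity was used
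  only in~\eqref{eq:dimker}, which just requires $N$ to meet the
  radical of $q_L$ trivially. If it does not, Lemma~\ref{lem:rad}
  provides a nonzero totally isotropic submodule $D\subset M^\perp$.
  Then $N+D_L$ is totally isotropic by Lemma~\ref{lem:add}, so
  $D_L\subset N$. Replacing $M$ by $D^\perp/D=M/D$ and $N$ by $N/D_L$
  does not change $q_0$, and we conclude by induction on $\dim_FM$.
\end{remark}

\end{document}
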